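\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\half}{\tfrac12}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large The Mass Spectra of\\[2mm] Spontaneously Broken Supersymmetry}\\[8mm]
{\bf Abstract}
\end{center}
\begin{quote}
The tree-level masses of a renormalizable, anomaly-free supersymmetric theory obey the sum rules $\Str 1=\Str M^2=0$. This paper determines how far these rules are from being sufficient. For theories of chiral multiplets, the possible spectra are exactly the solutions of a system of Horn inequalities that contain a massless fermion. In any theory without massive gauge bosons, every convex function of $M^2$ has a non-negative supertrace. One massive gauge boson removes these restrictions. Every list of scalars and fermions that contains a goldstino and obeys the two sum rules is the exact light spectrum at the unique ground state of a vector-like $U(1)$ theory, in which all other particles fill degenerate multiplets as heavy as one likes. In particular, the zero-point energy of a spontaneously broken theory can converge and vanish, together with any finite number of the supertraces $\Str M^{2k}$.
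\end{quote}

\section{Introduction}

Introductions to supersymmetry usually give two rules for the masses of a spontaneously broken theory. The bosonic and fermionic states are equally numerous, and their squared masses have the same sum. The second rule is due to Ferrara, Girardello, and Palumbo~\cite{FGP}. Cahill's notes~\cite{Cahill} check it in both phases of super QED and point out that the two rules remove the quartic and quadratic divergences of the zero-point energy. The notes also suggest that mirror fermions might reconcile the rules with a realistic spectrum. The rules are necessary conditions. Here we look for conditions that are also sufficient.

Some further necessary conditions are known. Dimopoulos and Georgi~\cite{DG} showed that there is a squark no heavier than the light quarks when the gauge group is that of the standard model. Ray~\cite{Ray} and Komargodski and Shih~\cite{KS} showed that broken theories of chiral multiplets have massless scalars. Brizi and Scrucca~\cite{BS} bounded the lightest scalar mass in gauge theories. In the other direction, the $D$ term of an extra $U(1)$ can lift scalars above their fermions, as in the models of Fayet~\cite{Fayet} and in tree-level gauge mediation~\cite{NRZ}. To our knowledge, the set of spectra that can occur has not been determined.

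Section 2 fixes the notation and recalls a classical theorem on majorization.

Theories of chiral multiplets are treated in section 3. Their spectra are classified exactly by reducing the question to a matrix problem that Chenciner and Jim\'enez-P\'erez~\cite{CJ} solved in celestial mechanics.

Section 4 covers all theories without massive gauge bosons. They obey infinitely many supertrace inequalities, and these inequalities are shown to be complete.

A family of $U(1)$ theories with mirror fermions is solved in section 5. It is used in section 6 to prove the main result, a converse of the two sum rules: one massive gauge boson and some heavy degenerate multiplets suffice to realize any list of scalars and fermions that obeys the rules and contains a goldstino.

Section 7 applies these results to the zero-point energy.

\section{Notation}

\subsection{Theories and Vacua}

We consider renormalizable four-dimensional theories with global $N=1$ supersymmetry. The scalar potential is
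\begin{equation}
V=\sum_i|W_i|^2+\half\sum_aD_a^2,\qquad
D_a=\xi_a+g_a\,\phi^\dagger T_a\phi ,
\end{equation}
where subscripts on the superpotential $W$ denote derivatives. We assume that $\Tr T_a=0$, as the absence of mixed gravitational anomalies requires.

A \emph{vacuum} is a stationary point of $V$ without tachyons. A \emph{ground state} is an absolute minimum of $V$. Supersymmetry is broken if $V>0$ there. All masses are tree-level masses, and we call the squared mass of a particle its \emph{level}.

\subsection{Splittings}

Give weight $1$ to a real scalar, $-2$ to a Weyl fermion, $3$ to a massive vector, and $2$ to a massless vector. Absorbed Goldstone bosons are not counted. Let $\mu(x)$ be the total weight at level $x$. We call the finite formal sum
\begin{equation}
\mu=\sum_x\mu(x)\,\delta_x
\end{equation}
the \emph{splitting} of the spectrum. It determines every supertrace,
\begin{equation}
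\Str f(M^2)=\sum_x\mu(x)f(x).
\end{equation}
The sum rules~\cite{FGP} are
\begin{equation}
\Str1=0\qquad\text{and}\qquad\Str M^2=0 .
\label{rules}
\end{equation}
Any finite integer combination of the $\delta_x$, $x\ge0$, that obeys them will be called \emph{balanced}.

A \emph{degenerate multiplet} is a set of particles at one level with the spins of a supermultiplet. A chiral one has two real scalars and a Weyl fermion. A massive vector one has a vector, a real scalar, and two Weyl fermions. A massless vector one has a vector and a Weyl fermion. The term refers only to masses and spins. Degenerate multiplets do not contribute to $\mu$.

For balanced $\mu$ we define
\begin{equation}
G_\mu(t)=\sum_x\mu(x)\max(x-t,0).
\end{equation}
This function is continuous and piecewise linear, and $G_\mu''=\mu$. By (\ref{rules}) it vanishes outside the interval spanned by the levels of non-zero weight. Two integrations by parts give
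\begin{equation}
\Str M^4=2\int G_\mu(t)\,dt .
\label{M4}
\end{equation}

\subsection{Elementary Splittings}

An \emph{elementary} splitting is
\begin{equation}
\tau(a,b,c,d)=\delta_a+\delta_d-\delta_b-\delta_c,\qquad
0\le a<b\le c<d,\quad a+d=b+c .
\label{tau}
\end{equation}
Let $\mu=\sum_{i=1}^K(\delta_{x_i}-\delta_{y_i})$ be balanced and non-zero. By theorems of Hardy, Littlewood, and P\'olya~\cite{HLP,MOA}, the inequality $G_\mu\ge0$ holds if and only if the list $x$ majorizes the list $y$. In that case $y$ can be reached from $x$, up to order, in fewer than $K$ steps, each of which replaces a pair $(a,d)$ by a pair $(b,c)$ as in (\ref{tau}). Adding up the steps, we obtain the following fact.
\begin{quote}
(H) \emph{If $G_\mu\ge0$, then $\mu$ is a sum of fewer than $K$ elementary splittings, all of whose levels lie between the smallest and the largest of the $x_i$.}
\end{quote}

\section{Chiral Multiplets}

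\subsection{The Possible Spectra}

A theory of $n$ chiral multiplets has $2n$ real scalars and $n$ Weyl fermions. Let their levels be
\begin{equation}
\lambda_1\ge\dots\ge\lambda_{2n}\ge0\qquad\text{and}\qquad
\alpha_1\ge\dots\ge\alpha_n\ge0 .
\end{equation}
Put $\lambda^{\rm odd}=(\lambda_1,\lambda_3,\dots,\lambda_{2n-1})$ and $\lambda^{\rm even}=(\lambda_2,\lambda_4,\dots,\lambda_{2n})$.

Let ${\rm Horn}(\beta,\gamma)$ be the set of ordered spectra of sums of two real symmetric $n\times n$ matrices with spectra $\beta$ and $\gamma$. By the work of Klyachko and of Knutson and Tao, this set is the polytope defined by the trace identity and by Horn's finite list of linear inequalities. Fulton~\cite{Fulton} gives the list and treats the real case.

\begin{quote}
{\bf Result 1.} \emph{The levels $\lambda$ and $\alpha$ occur at a supersymmetry-breaking vacuum of a theory of $n$ chiral multiplets if and only if}
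\begin{equation}
\alpha_n=0\qquad\text{and}\qquad
2\alpha\in{\rm Horn}(\lambda^{\rm odd},\lambda^{\rm even}).
\label{horn}
\end{equation}
\end{quote}
The sum rule $\Str M^2=0$ is the trace identity of this polytope.

\subsection{Necessity}

At the vacuum let $m_{ij}=W_{ij}$, $A=m^\dagger m$, and $B_{ij}=W_{ijk}\overline W_k$. The fermion levels are the eigenvalues of $A$. Stationarity gives $m_{ij}\overline W_j=0$, and so $\alpha_n=0$ when $V>0$.

The part of $V$ that is quadratic in the fluctuation $\phi=(u+iv)/\sqrt2$ is
\begin{equation}
V_2=\phi^\dagger A\phi+\re(\phi^TB\phi)=\half\,w^TSw,\qquad w=(u,v).
\label{V2}
\end{equation}
The scalar levels are the eigenvalues of the real symmetric matrix $S$. Let $J$ be the real matrix that multiplies $\phi$ by $i$. The $B$ term changes sign under $J$, and so $S+J^{-1}SJ$ is the real form of the hermitian matrix $2A$.

We now use a theorem of Chenciner and Jim\'enez-P\'erez~\cite{CJ}, which rests on a lemma of Fomin, Fulton, Li, and Poon~\cite{FFLP}. \emph{If $S$ is real and symmetric with ordered spectrum $\lambda$, and $J$ is an orthogonal complex structure, then the ordered spectrum of $S+J^{-1}SJ$ as a complex $n\times n$ matrix lies in ${\rm Horn}(\lambda^{\rm odd},\lambda^{\rm even})$.} This gives (\ref{horn}).

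\subsection{Sufficiency}

Given (\ref{horn}), choose real symmetric matrices $S_+$ and $S_-$ with spectra $\lambda^{\rm odd}$ and $\lambda^{\rm even}$ such that $A=\half(S_++S_-)$ has spectrum $\alpha$. Put $B=\half(S_+-S_-)$ and $m=\sqrt A$.

The matrices $S_\pm$ are non-negative, so every null vector of $A$ is a null vector of both of them and hence of $B$. Since $\alpha_n=0$, there is a real unit null vector. Let $X$ be the field along it, and let $\eta$ be the fields orthogonal to it. In any unit of mass, take
\begin{equation}
W=X\left(1+\half\eta^TB\eta\right)+\half\eta^Tm\eta .
\end{equation}
The potential
\begin{equation}
V=\left|1+\half\eta^TB\eta\right|^2+|(m+XB)\eta|^2
\end{equation}
is stationary at the origin, where it equals 1. Its quadratic part is $\half u^TS_+u+\half v^TS_-v$. Thus the scalar levels are $\lambda$, and the fermion levels are $\alpha$. This proves Result 1.

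\subsection{Examples}

The simplest of Horn's inequalities are those of Weyl. Here they read
\begin{equation}
2\alpha_{i+j-1}\le\lambda_{2i-1}+\lambda_{2j}
\qquad\text{and}\qquad
2\alpha_{i+j-n}\ge\lambda_{2i-1}+\lambda_{2j}
\end{equation}
whenever the index of $\alpha$ lies between 1 and $n$. For $i=j=n$, the second one gives the two massless scalars of \cite{Ray,KS}.

If $\alpha=(1,1,0)$, then $S_-=2-S_+$ on the massive fields, and the four remaining scalar levels must be symmetric about 1. So $\lambda=(\frac85,\frac45,\frac45,\frac45,0,0)$ is impossible with three chiral multiplets, although it obeys the sum rules and has $G_\mu\ge0$.

\section{Theories without Massive Gauge Bosons}

\subsection{The Possible Splittings}

We now allow any gauge group and any Fayet--Iliopoulos terms, but we require that all gauge bosons be massless.

\begin{quote}
{\bf Result 2.} \emph{At a vacuum without massive gauge bosons,}
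\begin{equation}
\Str f(M^2)\ge0\qquad\text{for every convex function } f .
\label{convex}
\end{equation}
\emph{In particular $G_\mu\ge0$. Conversely, every balanced $\mu$ with $G_\mu\ge0$ is the splitting at a supersymmetry-breaking ground state of a theory of chiral multiplets.}
\end{quote}

\subsection{The Convex Inequalities}

The gauge bosons are massless exactly when the vacuum $\phi_0$ obeys $T_a\phi_0=0$ for all $a$. The gauginos then are massless too, and the vector multiplets drop out of $\mu$. The only change in (\ref{V2}) is that $A$ becomes $A+\Delta$, where $\Delta=\sum_ag_aD_aT_a$ is hermitian and traceless.

Gauge invariance says that $W_i(T_a\phi)_i=0$. Differentiating twice at $\phi_0$, we find
\begin{equation}
m\Delta=-\Delta^Tm,\qquad\text{and so}\qquad \overline m\,\Delta^T=-\Delta\,\overline m .
\end{equation}
Thus $\Delta$ commutes with $A=\overline mm$. On an eigenspace of $A$ with eigenvalue $\alpha>0$, the antilinear map $e\mapsto\overline{me}$ has square $\alpha$ and reverses the sign of $\Delta$. So $\Delta$ is traceless on each such eigenspace. Since $\Tr\Delta=0$, it is traceless on the kernel of $A$ as well.

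Let $e_j$ be an orthonormal basis of joint eigenvectors of $A$ and $\Delta$, with eigenvalues $\alpha_j$ and $\Delta_j$. In the real basis $e_j,\,ie_j$, the diagonal entries of $S$ are $\alpha_j+\Delta_j\pm\beta_j$, where $\beta_j=\re(e_j^TBe_j)$. Each diagonal entry is an average of the eigenvalues of $S$, with doubly stochastic weights. Three applications of Jensen's inequality therefore give
\begin{equation}
\sum_kf(\lambda_k)\ge\sum_{j,\pm}f(\alpha_j+\Delta_j\pm\beta_j)
\ge2\sum_jf(\alpha_j+\Delta_j)\ge2\sum_jf(\alpha_j).
\end{equation}
The last step is taken separately on each eigenspace of $A$. This proves (\ref{convex}).

\subsection{Elementary Blocks}

To each elementary splitting $\tau(a,b,c,d)$ we attach an O'Raifeartaigh~\cite{OR} block. It has four neutral superfields $\eta=(\eta_1,\eta_2)$ and $\chi=(\chi_1,\chi_2)$, coupled to a field $X$ by
\begin{equation}
W_\tau=\half X\,\eta^TB\eta+\chi^Tm\eta,\qquad
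m=\begin{pmatrix}\sqrt c&0\\0&\sqrt b\end{pmatrix},\quad
B=\begin{pmatrix}\kappa&\rho\\\rho&\kappa\end{pmatrix},
\label{block}
\end{equation}
where $\kappa=\half(b-a)$ and $\rho^2=\kappa(\kappa+c-b)$.

The eigenvalues of $m^2+B$ are $\half(b+c)+\kappa\pm[\kappa+\half(c-b)]$, which are $d$ and $b$. Those of $m^2-B$ are smaller by $2\kappa$ and so are $c$ and $a$. Hence
\begin{equation}
Q(\eta)=|m\eta|^2+\re(\eta^TB\eta)\ge0 ,
\label{Q}
\end{equation}
and this form describes four real scalars at the levels $a,b,c,d$.

Suppose that $X=\eta=\chi=0$ and $W_X=1$ in the vacuum. The scalars $\eta$ then have the mass terms (\ref{Q}). The fields $\chi$ give one complex scalar at $b$ and one at $c$. There is also a Dirac fermion at each of $b$ and $c$. The splitting of the block is
\begin{equation}
(\delta_a+\delta_b+\delta_c+\delta_d)+2(\delta_b+\delta_c)-4(\delta_b+\delta_c)=\tau(a,b,c,d).
\end{equation}

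When there are several blocks, we use $\eta$, $\chi$, $m$, $B$, and $Q$ for their direct sums. The matrix $m$ is always invertible.

\subsection{The Converse}

If $G_\mu\ge0$, we use (H) to write $\mu$ as a sum of elementary splittings, and we take $W=X+\sum W_\tau$. Then
\begin{equation}
V=1+\left|\half\eta^TB\eta\right|^2+Q(\eta)+|XB\eta+m\chi|^2\ge1 .
\end{equation}
The origin is a ground state. The field $X$ gives a massless degenerate multiplet, and the blocks give $\mu$. This proves Result 2.

\section{An Abelian Gauge Theory}

The inequalities (\ref{convex}) can fail when a gauge boson is massive. For example, the masses listed in \cite{Cahill} for the Higgs phase of super QED give $\Str M^4=4m_e^2(m_e^2-2m_v^2)$, where $m_e$ is the mass in the superpotential and $m_v$ is that of the photon. This can have either sign. We now build a $U(1)$ theory in which $G_\mu$ can be made as negative as we need.

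\subsection{The Fields}

The \emph{core} of the theory consists of the vector multiplet, two neutral superfields $X$ and $Y$, and four superfields $\phi_\pm$ and $Z_\pm$ of charge $\pm1$. It is a gauged O'Raifeartaigh model of a familiar kind~\cite{Matos}. We add any number of \emph{pairs} $\Psi_{k\pm}$ of charge $\pm\half$, each with a parameter $\alpha_k\ge0$, and any number of blocks (\ref{block}). Every charged field has a mirror of opposite charge, so there are no anomalies. There is no Fayet--Iliopoulos term.

With the gauge coupling and the unit of mass set to 1, the superpotential is
\begin{align}
W={}&X\left(3-\sqrt2\,\phi_+\phi_-\right)+\sqrt3\,Z_+\phi_-+\sqrt2\,Y\phi_+Z_-\nonumber\\
&+\half\sum_k\left(\sqrt{\alpha_k}\,\phi_-\Psi_{k+}^2+\sqrt5\,\phi_+\Psi_{k-}^2\right)
+\half X\eta^TB\eta+\chi^Tm\eta .
\label{W}
\end{align}
Let
\begin{align}
F&=W_X=3-\sqrt2\,\phi_+\phi_-+\half\eta^TB\eta,\\
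D&=|\phi_+|^2-|\phi_-|^2+|Z_+|^2-|Z_-|^2+\half\sum_k\left(|\Psi_{k+}|^2-|\Psi_{k-}|^2\right),\\
P&=|W_{\phi_+}|^2+|W_{\phi_-}|^2+|XB\eta+m\chi|^2+|\phi_-|^2\sum_k\alpha_k|\Psi_{k+}|^2 .
\end{align}
Then the potential is
\begin{align}
V={}&|F|^2+|m\eta|^2+3|\phi_-|^2+\half D^2+P\nonumber\\
&+|\phi_+|^2\Big(2|Z_-|^2+2|Y|^2+5\sum_k|\Psi_{k-}|^2\Big).
\label{V}
\end{align}

\subsection{The Ground State}

Since $|F|^2=|F-1|^2+2\re F-1$, we have
\begin{equation}
|F|^2+|m\eta|^2=|F-1|^2+5-2\sqrt2\,\re(\phi_+\phi_-)+Q(\eta).
\label{Fid}
\end{equation}
If $|\phi_+|^2\le\frac23$, we keep only the first three terms of (\ref{V}) and find
\begin{equation}
V\ge5-2\sqrt2\,|\phi_+||\phi_-|+3|\phi_-|^2\ge5-\tfrac23|\phi_+|^2\ge\tfrac{41}9>\tfrac92 .
\end{equation}

For the remaining fields we also use $\half D^2=\half(D-1)^2+D-\half$. Together with (\ref{Fid}), this turns (\ref{V}) into the identity
\begin{align}
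V={}&\tfrac92+|F-1|^2+\half(D-1)^2+\left|\phi_+-\sqrt2\,\overline\phi_-\right|^2+Q(\eta)+P\nonumber\\
&+|Z_+|^2+\left(2|\phi_+|^2-1\right)|Z_-|^2+2|\phi_+|^2|Y|^2\nonumber\\
&+\sum_k\left[\half|\Psi_{k+}|^2+\left(5|\phi_+|^2-\half\right)|\Psi_{k-}|^2\right].
\label{SOS}
\end{align}
When $|\phi_+|^2>\frac23$, every term is non-negative. So $V\ge\frac92$ everywhere.

Equality requires $Z_\pm=Y=\Psi_{k\pm}=0$, $\phi_+=\sqrt2\,\overline\phi_-$, and $D=1$. Thus $|\phi_-|=1$. The condition $F=1$ now gives $\eta^TB\eta=0$, and then $Q=0$ gives $m\eta=0$, so that $\eta=0$. Finally $P=0$ gives $X=\chi=0$. Up to a gauge transformation, the only ground state is therefore
\begin{equation}
\phi_+=\sqrt2,\qquad\phi_-=1,\qquad\text{all other fields zero}.
\end{equation}
It has $F=D=1$ and $V=\frac92$, whatever the number of pairs and blocks.

\subsection{The Masses of the Core}

The gauge boson lies at level $2(|\phi_+|^2+|\phi_-|^2)=6$.

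The scalar masses follow from (\ref{SOS}), whose quadratic part does not mix the core, the pairs, and the blocks. With $\phi_+=\sqrt2+(u_1+iv_1)/\sqrt2$ and $\phi_-=1+(u_2+iv_2)/\sqrt2$, its first three squares give
\begin{align}
&(u_1+\sqrt2u_2)^2+\half(2u_1-\sqrt2u_2)^2+\half(u_1-\sqrt2u_2)^2+\tfrac32(v_1+\sqrt2v_2)^2\nonumber\\
&\qquad=\half\left(7u_1^2-2\sqrt2\,u_1u_2+8u_2^2\right)+\tfrac32(v_1+\sqrt2v_2)^2 .
\end{align}
So there are real scalars at the levels 6, 9, and 9, besides the absorbed Goldstone boson. The other scalars of the core have the mass terms
\begin{equation}
2|X|^2+|2X-\sqrt3\,Z_+|^2+|Z_+|^2+3|Z_-|^2+4|Y|^2 .
\end{equation}
They are complex scalars at the levels $5\pm\sqrt{13}$, 3, and 4.

The fermions of $Y$ and $Z_-$ form a Dirac fermion at level 4. The remaining fermion masses join the fermions of $X$ and $Z_+$ and the gaugino (rows) to those of $\phi_+$ and $\phi_-$ (columns). With a suitable phase for the gaugino, the matrix is
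\begin{equation}
\begin{pmatrix}-\sqrt2&-2\\0&\sqrt3\\2&-\sqrt2\end{pmatrix}.
\end{equation}
Its columns are orthogonal and have squared lengths 6 and 9. So there are Dirac fermions at the levels 6 and 9 and one massless Weyl fermion. The latter lies along $(1,\sqrt3,1/\sqrt2)=(W_X,W_{Z_+},D/\sqrt2)$ and is the goldstino.

The particles at level 6 form a degenerate vector multiplet. The splitting of the core is
\begin{equation}
\mu_{\rm core}=-2\delta_0+2\left(\delta_{5-\sqrt{13}}+\delta_3+\delta_{5+\sqrt{13}}-\delta_4-\delta_9\right),
\label{core}
\end{equation}
which is balanced. Apart from the goldstino, all its particles lie between the levels 1 and 9.

\subsection{The Masses of the Pairs and Blocks}

By (\ref{W}) and (\ref{SOS}), a pair with parameter $\alpha$ has Weyl fermions at $\alpha$ and $10$ and complex scalars at $\alpha+\half$ and $\frac{19}2$. Its splitting is
\begin{equation}
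\sigma_\alpha=2\left(\delta_{\alpha+1/2}+\delta_{19/2}-\delta_\alpha-\delta_{10}\right).
\label{pair}
\end{equation}
For $\alpha=\half$, the function $G$ is negative throughout the interval $(\half,10)$. Indeed, with $h(t)=\min(t-\half,\,10-t)\le\frac{19}4$, we have on that interval
\begin{equation}
G_{\sigma_{1/2}}(t)=-2\min\left(h(t),\half\right)\le-\tfrac4{19}\,h(t).
\label{neg}
\end{equation}

Since $X=0$ and $W_X=1$, each block has the spectrum found in section 4.3.

\subsection{Weak Coupling}

Replace $W(\phi)$ by $\epsilon^{-2}W(\epsilon\phi)$ and the gauge coupling by $\epsilon$. The potential becomes $\epsilon^{-2}V(\epsilon\phi)$, the mean values of the fields grow by $1/\epsilon$, and no mass changes. All gauge and Yukawa couplings are now proportional to $\epsilon$. So each spectrum of this section occurs at arbitrarily weak coupling.

\section{The General Spectrum}

\subsection{The Converse of the Sum Rules}

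\begin{quote}
{\bf Result 3.} \emph{Take any $n$ Weyl fermions at levels $\alpha_1,\dots,\alpha_n\ge0$ with $\alpha_n=0$, and any $2n$ real scalars at levels $\lambda_1,\dots,\lambda_{2n}\ge0$, such that $\sum_j\lambda_j=2\sum_k\alpha_k$. Let $\Lambda$ be any mass. Then there is a renormalizable, vector-like $U(1)$ theory, with arbitrarily weak couplings and no Fayet--Iliopoulos term, that has the following properties.}
\begin{enumerate}
\item \emph{Its ground state is unique up to gauge transformations and breaks supersymmetry.}
\item \emph{Its spectrum consists of the given particles, one degenerate massive vector multiplet, and degenerate chiral multiplets. All these multiplets are heavier than $\Lambda$.}
\item \emph{It has at most $574n+192$ chiral superfields.}
\end{enumerate}
\end{quote}

The hypotheses are necessary. Degenerate multiplets do not affect the sum rules, and the goldstino must be among the given particles. By Result 2, a massive gauge boson is needed whenever $G_\mu$ is negative somewhere. The constants in the third property are not optimized.

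We use the theory (\ref{W}), for which the first property has been proved. We choose the unit of mass so that $\Lambda^2$ and all the given levels are less than $\half$. A particle is called light if its level is less than $\half$, and heavy otherwise.

\subsection{The Light Particles}

The core supplies the fermion at $\alpha_n=0$. For each $k<n$, we add a pair with parameter $\alpha_k$. Its only light particle is a Weyl fermion at $\alpha_k$. For each $j$, we add the block $\tau(\lambda_j,1,1,2-\lambda_j)$. Its only light particle is a real scalar at $\lambda_j$.

The light particles are now exactly the given ones. All the others lie in the interval $[\half,10]$, but they are not yet degenerate.

\subsection{The Heavy Particles}

Let $\nu$ be the splitting of the heavy particles. The whole spectrum is balanced, and so is its light part. Hence $\nu$ is balanced. By (\ref{core}), (\ref{pair}), and (\ref{tau}), its positive weights add up to at most
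\begin{equation}
K=6+4(n-1)+2n=6n+2 ,
\end{equation}
and the same is true of the magnitudes of its negative weights. The slope of $G_\nu$ is $-\sum_{x>t}\nu(x)$, which lies between $-K$ and $K$. Since $G_\nu$ vanishes at $\half$ and at 10,
\begin{equation}
G_\nu(t)\le K\,h(t)\qquad\text{for}\quad\half\le t\le10 .
\end{equation}

We add $5K$ more pairs with parameter $\half$. All their particles are heavy. The heavy splitting becomes $\nu'=\nu+5K\sigma_{1/2}$, and (\ref{neg}) gives
\begin{equation}
G_{\nu'}(t)\le\left(K-\tfrac{20}{19}K\right)h(t)\le0
\end{equation}
on $[\half,10]$. Outside this interval $G_{\nu'}=0$.

So $G_{-\nu'}\ge0$, and the positive weights of $-\nu'$ add up to at most $21K$. By (H), the splitting $-\nu'$ is a sum of fewer than $21K$ elementary splittings with levels in $[\half,10]$. We add the corresponding blocks. Their particles are all heavy, and they cancel $\nu'$ exactly.

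The total weight now vanishes at every heavy level. Set aside the vector multiplet of the core, which contains the only vector. What remains at each heavy level is twice as many real scalars as Weyl fermions, and so is a set of degenerate chiral multiplets. This proves the second property.

The number of chiral superfields is at most
\begin{equation}
6+2(n-1)+8n+10K+84K=574n+192 ,
\end{equation}
which proves the third.

\subsection{Arbitrary Splittings and Vector Bosons}

Any balanced $\mu$ is the splitting of some list of scalars and fermions, since every integer weight can be made from the weights $1$ and $-2$. By adding a massless chiral multiplet, we may arrange that the list contains a massless fermion. Result 3 then shows that \emph{every balanced $\mu$ is the splitting of a $U(1)$ theory at its ground state.} So there is no universal relation among tree-level supertraces, whether an equation or an inequality, that does not follow from (\ref{rules}).

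The list may also contain vector bosons, if we allow the added multiplets to be light. For each vector we add two degenerate chiral multiplets at its level, and we set aside one degenerate vector multiplet there. We also add a massless chiral multiplet. What is left is a list to which Result 3 applies.

Each vector multiplet that was set aside comes from a decoupled $U(1)$ theory. A massless one needs no matter. A massive one arises at the supersymmetric ground state of $W=X'(\phi'_+\phi'_--w^2)$, at level $4g'^2w^2$, along with two degenerate chiral multiplets. Thus \emph{a list of particles of spin at most one obeys (\ref{rules}) if and only if, after degenerate multiplets are added, it is the spectrum at a supersymmetry-breaking ground state.} Light additions cannot always be avoided here, because a massless vector always comes with a massless gaugino.

We have not classified the spectra with massive gauge bosons that occur with no added multiplets at all.

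\subsection{Unbroken Gauge Charges}

The given particles may carry charges of an unbroken compact group $H$. Suppose that, besides the list of singlets, we have a list for each of finitely many real representations $R$ of $H$. Each entry stands for a full copy of $R$, and each list obeys (\ref{rules}) by itself. A Dirac quark, for instance, is one fermion in the real representation $3\oplus\overline3$.

For each $R$ we repeat sections 6.2 and 6.3 without a new core, so that every light fermion comes from a pair. We put the fields $\Psi$, $\eta$, and $\chi$ in $R$ and contract their products with the invariant scalar product. The $D$ terms of $H$ add to $V$ a sum of squares that is quartic in these fields. They change neither the ground state nor the masses. The given lists are therefore realized along with heavy degenerate multiplets and the massless vector multiplets of $H$. The matter representation is real, and there are no anomalies.

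\section{The Zero-Point Energy}

The density of zero-point energy is
\begin{equation}
{\cal E}_0=\frac12\int\frac{d^3k}{(2\pi)^3}\,\Str\sqrt{k^2+M^2}.
\end{equation}
As Pauli observed~\cite{Pauli,Visser}, it converges if and only if $\Str M^4=0$ in addition to (\ref{rules}), and then
\begin{equation}
{\cal E}_0=\frac1{64\pi^2}\Str\left(M^4\ln M^2\right).
\end{equation}

In a theory without massive gauge bosons, Result 2 and (\ref{M4}) give $\Str M^4>0$ unless $\mu=0$. So the zero-point energy of such a theory diverges whenever its spectrum is split.

With one massive gauge boson, all of Pauli's conditions can be met. For an integer $p\ge3$, consider
\begin{equation}
\mu_p=2\sum_{j=0}^{p-1}\left(\delta_{x_j}-\delta_{y_j}\right),\qquad
x_j=\sin^2\frac{\pi(j+\half)}p,\quad y_j=\sin^2\frac{\pi j}p .
\end{equation}
These are the levels of antiperiodic bosons and periodic fermions on a ring of $p$ sites, which are familiar from deconstruction~\cite{ACG}. The function $\sin^{2k}\theta$ is a trigonometric polynomial of degree $k$ in $2\theta$. For $k<p$, its sum over $p$ equally spaced values of $2\theta$ does not depend on their offset. So $\mu_p$ has
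\begin{equation}
\Str M^{2k}=0\qquad\text{for}\quad k=0,1,\dots,p-1 .
\label{moments}
\end{equation}

Let $\widetilde\mu_p$ be $\mu_p$ with all levels multiplied by $\sqrt2$. It also obeys (\ref{moments}). Because $\Str M^4=0$, its value of $\Str(M^4\ln M^2)$ is twice that of $\mu_p$. The splitting
\begin{equation}
\mu=2\mu_p-\widetilde\mu_p
\end{equation}
therefore obeys (\ref{moments}) and has ${\cal E}_0=0$. Its weights are even, and $\mu(0)=-2$. It is thus the splitting of a list of massive complex scalars, massive Weyl fermions, and one massless Weyl fermion. Result 3 applies to this list.

\begin{quote}
{\bf Result 4.} \emph{For every $p\ge3$, there is a renormalizable, vector-like $U(1)$ theory whose unique ground state breaks supersymmetry and has no massless particle but the goldstino, whose zero-point energy converges and vanishes, and in which $\Str M^{2k}=0$ for all $k<p$.}
\end{quote}

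These cancellations are arranged by the choice of couplings and concern the tree-level spectrum. They leave the positive classical energy $9/(2\epsilon^2)$ of the ground state, and we make no claim that they persist at higher orders.

\end{document}
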